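\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{teor}[lemma]{\bf Theorem}
\newtheorem{cor}[lemma]{\bf Corollary}
\newtheorem{problem}[lemma]{\bf Problem}

\title[]{On the virtual nilpotency of small profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parskip}{2mm}

\begin{abstract}
A profinite group equipped with a compact group of automorphisms is small, in the sense of Newelski, if for every $n$ there are only countably many orbits on $n$-tuples. We prove that every small profinite group has an open nilpotent subgroup. This confirms two of the three conjectures into which Newelski's conjecture on these groups has been divided. As a corollary the Jacobson radical of a small profinite ring is nilpotent, as conjectured by Krupi\'nski and Wagner. More generally, we prove that a torsion profinite group is virtually nilpotent as soon as a compact group of automorphisms has countably many orbits on its elements.
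\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ denotes a compact Hausdorff group. A \textit{$\Gamma$-group} is a profinite group on which $\Gamma$ acts continuously by automorphisms, and \textit{invariant} always means $\Gamma$-invariant. Subgroups are not assumed to be closed. Commutators and Lie brackets are left-normed, and $[x,{}_ny]$ stands for $[x,y,\dots,y]$ with $n$ copies of $y$.

We say that a $\Gamma$-group $G$ is \textit{CO} if $\Gamma$ has only countably many orbits on $G$, and that $G$ is \textit{small} if $\Gamma$ has only countably many orbits on $G^n$ for every $n$. Small profinite rings are defined in the same way. Small profinite groups were introduced in 2001 by Newelski \cite{N}, who also requires $G$ to be second countable. They arise in model theory as quotients of groups definable in theories with countably many types, and they include all second countable abelian profinite groups of finite exponent, for a suitable $\Gamma$ (see the introduction of \cite{KW2}).

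Newelski conjectured that a small profinite group is virtually abelian. This conjecture has been divided into the following three (see \cite{K,KW2}).
\begin{enumerate}[(A)]
\item Every small profinite group is virtually solvable.
\item Every virtually solvable small profinite group is virtually nilpotent.
\item Every virtually nilpotent small profinite group is virtually abelian.
\end{enumerate}
The strongest earlier results in the direction of (A) and (B) assume that a model-theoretic rank is ordinal-valued. Wagner proved in \cite{Wa} that a small $m$-stable profinite group is virtually abelian. Krupi\'nski and Wagner proved in \cite{KW2} that a small $nm$-stable compact group is virtually nilpotent, allowing the acting group to be Polish. Without a rank assumption, they showed in \cite{KW1} that the Jacobson radical of a small profinite ring is open and nil of bounded index. They conjectured that it is nilpotent, and showed that the commutative case of this conjecture implies (B). Further reductions were obtained by Krupi\'nski \cite{K} and by Dobrowolski and Krupi\'nski \cite{DK}.

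Our main result proves (A) and (B). Statement (C) is not addressed in this paper.

\begin{teor}\label{t:small}
Every small profinite group is virtually nilpotent and has finite exponent. The same holds for every $\Gamma$-group $G$ such that $\Gamma$ has countably many orbits on $G\times G$.
\end{teor}

The compactness of $\Gamma$ is essential. If $S$ is a finite nonabelian simple group, then $\mathrm{Sym}(\mathbb{N})$ has countably many orbits on the finite tuples of $S^{\mathbb{N}}$.

Our approach bears some resemblance to the work of Marion and Zalesskii \cite{MZ} on profinite groups with the Magnus Property. They control the generators of a normal subgroup on an abelian quotient of it and lift them by Nakayama's lemma. This leads them to a quotient with countably many conjugacy classes, which is finite by a theorem of Jaikin-Zapirain and Nikolov \cite{JN}. We use the same two ingredients, lifting of generators and countability, in the opposite order. Countability no longer forces finiteness once outer automorphisms are allowed, but it does produce generators of abelian sections, and Nakayama's lemma then lifts them. The generators come from the next result, in which groups are written additively.

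\begin{teor}\label{t:bilinear}
Let $U$, $V$ and $W$ be abelian $\Gamma$-groups with $W$ CO, and let $\beta:U\times V\rightarrow W$ be a continuous biadditive $\Gamma$-equivariant map. Then there are $u_1,\dots,u_k\in U$ and $v_1,\dots,v_k\in V$ such that the subgroup generated by the values of $\beta$ is equal to
$$\sum_{i=1}^k\big(\beta(u_i,V)+\beta(U,v_i)\big).$$
\end{teor}

Theorem \ref{t:bilinear} is an analogue of Terracini's lemma on the tangent spaces of secant varieties. Its proof uses Haar measure, together with the positivity of the bias of a bilinear form, a fact familiar from the theory of analytic rank \cite{GW}.

Recall that a group is locally nilpotent if each of its abstractly finitely generated subgroups is nilpotent. The central case of Theorem \ref{t:small} is contained in the following result.

\begin{teor}\label{t:locnil}
Every locally nilpotent CO group is nilpotent.
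\end{teor}

This is the profinite counterpart of Wilson's conjecture \cite{W1} that a locally nilpotent $\aleph_0$-categorical group is nilpotent (see \cite{E} for a survey). In the proof we apply Theorem \ref{t:bilinear} along the derived series of the associated Lie ring, and then induct on the degree of an identity satisfied by a representation of this ring.

Together with the theorems of Wilson \cite{W2} and Zel'manov \cite{Ze} on compact torsion groups, Theorem \ref{t:locnil} gives the next result, from which Theorem \ref{t:small} follows quickly. Wilson's theorem depends on the classification of finite simple groups.

\begin{teor}\label{t:torsion}
Every torsion CO group is virtually nilpotent and has finite exponent.
\end{teor}

In Theorem \ref{t:torsion} one cannot replace nilpotent by abelian. Let $\mathcal{O}=\mathbb{F}_p[[t]]$ with $p$ odd, and let $G=\mathcal{O}^2\times\mathcal{O}$ with product $(v,w)(v',w')=(v+v',w+w'+\det(v,v'))$. Then $G$ has exponent $p$ and no open abelian subgroup. Let $\Gamma=G\rtimes \mathrm{GL}_2(\mathcal{O})$, where $G$ acts by conjugation and a matrix $g$ sends $(v,w)$ to $(gv,\det(g)w)$. The elements $(v,w)$ with $v$ of a given finite valuation fall into finitely many orbits, and the orbit of $(0,w)$ depends only on the valuation of $w$. So $G$ is CO.

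We give two corollaries. The first is the conjecture of Krupi\'nski and Wagner mentioned above. Its $\aleph_0$-categorical counterpart is a theorem of Cherlin \cite{C}. Rings are associative, but need not be commutative or unital.

\begin{cor}\label{c:rings}
The Jacobson radical of a small profinite ring is nilpotent. In particular every small profinite ring has an open nilpotent ideal.
\end{cor}

Recall that a complete theory in a countable language is small if it has only countably many $n$-types over the empty set for every $n$.

\begin{cor}\label{c:theories}
Let $H$ be a group definable without parameters in a model of a small theory, and let $H^0$ be the intersection of the finite index subgroups of $H$ that are definable without parameters. Then $H/H^0$ is virtually nilpotent and has finite exponent.
\end{cor}

Our method does not reach the following two questions. The second was asked in \cite{DK}.

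\begin{problem}
Let $G$ be a finitely generated profinite group on which $\mathrm{Aut}(G)$ has countably many orbits. Is $G$ virtually nilpotent?
\end{problem}

\begin{problem}
Does the first assertion of Corollary \ref{c:rings} remain true if the acting group is Polish instead of compact?
\end{problem}

Theorems \ref{t:bilinear}, \ref{t:locnil} and \ref{t:torsion} are proved in Sections \ref{s:two}, \ref{s:three} and \ref{s:four} respectively. Section \ref{s:five} contains the proofs of Theorem \ref{t:small} and of Corollaries \ref{c:rings} and \ref{c:theories}.

\section{The proof of Theorem \ref{t:bilinear}}\label{s:two}

We begin with some general remarks. If $N$ is an open normal subgroup of a $\Gamma$-group $G$, then $\bigcap_{\alpha\in\Gamma}\alpha(N)$ is open, by compactness of $\Gamma$. So every open subgroup of $G$ contains an open normal invariant subgroup. Also the property CO passes to closed invariant subgroups and to quotients by closed normal invariant subgroups. For small groups the following lemma is due to Newelski \cite{N}.

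\begin{lemma}\label{l:basic}
Let $G$ be a CO group.
\begin{enumerate}[(i)]
\item Some orbit of $\Gamma$ is open in $G$.
\item Every invariant subgroup of $G$ is closed.
\item Every nonempty upward directed family of invariant subgroups of $G$ has a largest member.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbits are compact, so by the Baire category theorem one of them has an interior point. As $\Gamma$ is transitive on this orbit, it is open. This gives (i).

Let $H$ be an invariant subgroup. By (i) its closure $\overline{H}$ contains an orbit $O$ which is open in $\overline{H}$. Then $H$ meets $O$, and so contains $O$. Hence $H$ is an open, and therefore closed, subgroup of $\overline{H}$. This gives (ii).

The union $H$ of a family as in (iii) is an invariant subgroup, so it is closed and contains an orbit which is open in $H$. Some member of the family contains this orbit, and thus has finite index in $H$. By directedness some member is equal to $H$.
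\end{proof}

\noindent \textit{Proof of Theorem \ref{t:bilinear}.}
The subgroup generated by the values of $\beta$ is invariant, hence closed, and we may assume that it is $W$. Let $O$ be an open orbit in $W$, and write some element of $O$ as $\sum_{i=1}^k\beta(u_i,v_i)$. Put
$$T=\sum_{i=1}^k\big(\beta(u_i,V)+\beta(U,v_i)\big),$$
a closed subgroup of $W$. It suffices to show that $T$ is open. Indeed $W/T$ is then generated by finitely many values $\beta(u,v)$, and we add the corresponding pairs $(u,v)$ to our list.

Define $\mu:(U\times V)^k\rightarrow W$ by $\mu(x_1,y_1,\dots,x_k,y_k)=\sum_i\beta(x_i,y_i)$. By continuity there are open subgroups $U_0\leq U$ and $V_0\leq V$ such that $\mu$ maps the clopen set
$$C=\prod_{i=1}^k\big((u_i+U_0)\times(v_i+V_0)\big)$$
into $O$. Let $\nu$ be the image under $\mu$ of the Haar measure on $C$, normalized to have total mass $1$. The setwise stabilizer $\Gamma_0$ of $C$ is open in $\Gamma$. Continuous automorphisms of a compact group preserve its Haar measure, so $\nu$ is $\Gamma_0$-invariant.

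Since $\Gamma_0$ has finite index in $\Gamma$, the set $O$ is a union of finitely many $\Gamma_0$-orbits. These are compact and $O$ is open, so each of them is clopen in $W$. An orbit of a compact group carries a unique invariant Radon measure up to a scalar. Hence on each of these orbits $\nu$ is a multiple of the Haar measure of $W$, and $\nu$ vanishes outside $O$. Thus $\nu$ has a locally constant density, which is constant on the cosets of some open subgroup $W_0$ of $W$. It follows that
\begin{equation}\label{e:fourier}
\int_W\chi\,d\nu=0
\end{equation}
for every continuous character $\chi:W\rightarrow\mathbb{C}^{\times}$ which is nontrivial on $W_0$.

Now let $\chi$ be a continuous character of $W$ which is trivial on $T$. For $x\in U_0$ and $y\in V_0$ we have $\chi(\beta(u_i+x,v_i+y))=\chi(\beta(x,y))$. Therefore $\int_W\chi\,d\nu=\rho^k$, where
$$\rho=\int_{U_0}\int_{V_0}\chi(\beta(x,y))\,dy\,dx$$
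and both Haar measures are normalized. The inner integral is $1$ if $\beta(x,V_0)\subseteq\ker\chi$, and is $0$ otherwise. As $\ker\chi$ is open and $V_0$ is compact, the elements $x$ of the first kind form an open subgroup of $U_0$. Hence $\rho>0$, and by (\ref{e:fourier}) $\chi$ is trivial on $W_0$. The closed subgroup $T$ is the intersection of the kernels of these characters $\chi$. So $W_0\leq T$ and $T$ is open. $\square$

\section{The proof of Theorem \ref{t:locnil}}\label{s:three}

In the whole of this section $G$ is a locally nilpotent CO group, and $G=G_1\geq G_2\geq\cdots$ is its abstract lower central series. Each $G_i$ is closed by Lemma \ref{l:basic}. The finite quotients of $G$ are nilpotent, so every open subgroup of $G$ contains some $G_i$. Let
$$L=\bigoplus_{i\geq1}L_i,\qquad L_i=G_i/G_{i+1},$$
be the associated graded Lie ring. It is generated by $L_1$, each $L_i$ is an abelian CO group, and the brackets $L_i\times L_j\rightarrow L_{i+j}$ are continuous and $\Gamma$-equivariant. For subsets $X,Y\subseteq L$ we write $[X,Y]$ for the additive subgroup generated by the brackets $[x,y]$ with $x\in X$ and $y\in Y$. We put $L_{\geq k}=\bigoplus_{i\geq k}L_i$, and define the derived series by $L^{(0)}=L$ and $L^{(d+1)}=[L^{(d)},L^{(d)}]$. Each $L^{(d)}$ is a graded invariant ideal contained in $L_{\geq d+1}$.

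The first two lemmas translate local nilpotency into properties of $L$. The technique, which extracts Lie identities from identities holding on cosets, is that of Wilson and Zel'manov \cite{WZ}. We include proofs because we need the statements for the lower central series.

\begin{lemma}\label{l:finite}
For every finite subset $Y$ of $L$ there is an integer $m\geq1$ such that $[L,{}_mY]=0$.
\end{lemma}

\begin{proof}
We may assume that $Y$ consists of homogeneous elements. Let $S\subseteq G$ be a finite set of representatives for them. As $\langle g,S\rangle$ is nilpotent for every $g\in G$, the closed sets
$$E_r=\{g\in G: [g,y_1,\dots,y_r]=1 \textrm{ for all } y_1,\dots,y_r\in S\},\qquad r\geq1,$$
cover $G$. By the Baire category theorem some $E_r$ contains a coset $aG_k$.

For $u\in G$, $g\in G_i$ and $y\in G_j$ we have $[ug,y]=[u,y][u,y,g][g,y]$. So $[ug,y]=[u,y]g'$, where $g'\in G_{i+j}$ and $g'\equiv[g,y]$ modulo $G_{i+j+1}$. Let $g\in G_i$ with $i\geq k$, and let $y_1,\dots,y_r\in S$ represent elements of $Y$ of degrees $j_1,\dots,j_r$. Applying the last observation $r$ times gives
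$$[ag,y_1,\dots,y_r]\equiv[a,y_1,\dots,y_r][g,y_1,\dots,y_r] \pmod{G_{i+j_1+\dots+j_r+1}}.$$
The first two commutators are trivial, since $ag,a\in E_r$. Hence $[L_{\geq k},{}_rY]=0$, and we can take $m=k+r$.
\end{proof}

\begin{lemma}\label{l:identity}
There are integers $n,k\geq1$ such that
$$\sum_{\sigma\in \mathrm{Sym}(n)}[z_0,z_{\sigma(1)},\dots,z_{\sigma(n)}]=0\qquad\textrm{for all } z_0,\dots,z_n\in L_{\geq k}.$$
\end{lemma}

\begin{proof}
The closed sets $\{(x,y):[x,{}_ny]=1\}$ cover $G\times G$. So there are $n,k\geq1$ and $a,b\in G$ such that $[ag,{}_n\,bh]=1$ for all $g,h\in G_k$.

Let $F$ be the abstract free group on $s,t,x_0,\dots,x_n$, with lower central series $(F_r)$. Let $\pi_i$ be the endomorphism of $F$ which kills $x_i$ and fixes the other generators, and let $B=\bigcap_{i=0}^n\ker\pi_i$. Define maps $\Delta_i(u)=u\pi_i(u)^{-1}$ and $\Delta=\Delta_n\circ\dots\circ\Delta_0$. The $\pi_i$ are commuting idempotents, so $\Delta$ maps $F$ into $B$, and it fixes $B$ pointwise.

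Call a left-normed commutator in the generators \textit{full} if it involves each of $x_0,\dots,x_n$. Full commutators lie in $B$. On $F_r/F_{r+1}$ the map $\Delta$ induces the endomorphism $\prod_i(1-\pi_i)$, which fixes the classes of the full commutators of weight $r$ and kills the classes of the other left-normed commutators of weight $r$ in the generators. Consequently
\begin{itemize}
\item[$(*)$] every element of $B\cap F_r$ is a product of powers of full commutators of weight $r$ and of an element of $B\cap F_{r+1}$.
\end{itemize}
Put
$$w=[sx_0,{}_n\,tx_1\cdots x_n],\qquad e=\prod_{\sigma\in\mathrm{Sym}(n)}[x_0,x_{\sigma(1)},\dots,x_{\sigma(n)}].$$
When $w$ is expanded multilinearly in $F_{n+1}/F_{n+2}$, the full commutators which occur are exactly the factors of $e$. So $\Delta(w)=eu$ with $u\in B\cap F_{n+2}$.

Let $g_i\in G_{j_i}$ with $j_i\geq k$ for $0\leq i\leq n$, and put $q=j_0+\dots+j_n$. Consider the homomorphism $F\rightarrow G$ given by $s\mapsto a$, $t\mapsto b$ and $x_i\mapsto g_i$. It kills $w$ and the images of $w$ under all products of the $\pi_i$, so it kills $\Delta(w)$. It sends $F_{q+1}$, and every full commutator of weight at least $n+2$, into $G_{q+1}$. By repeated use of $(*)$ it sends $u$, and therefore $e$, into $G_{q+1}$. This is the required identity for homogeneous elements, and the general case follows by additivity.
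\end{proof}

We shall use Nakayama's lemma in its graded form.

\begin{lemma}\label{l:nakayama}
Let $H$ be a graded subring of $L$ and let $V$ be a graded additive subgroup of $H$. If $H=V+[H,H]$, then $V$ generates $H$ as a Lie ring.
\end{lemma}

\begin{proof}
A homogeneous element of $H$ is the sum of an element of $V$ and of brackets of homogeneous elements of $H$ of smaller degree. Induct on the degree.
\end{proof}

By a \textit{block} we mean a subgroup $U_1\oplus\dots\oplus U_r$ of $L$, where $r$ is finite and each $U_i$ is an invariant subgroup of $L_i$. If $U$ and $V$ are blocks, then so are $U+V$ and $[U,V]$. The components of a block are closed by Lemma \ref{l:basic}, so Theorem \ref{t:bilinear} applies to each of the finitely many maps $U_i\times V_j\rightarrow L_{i+j}$. It shows that
\begin{equation}\label{e:blocks}
[U,V]=[X,V]+[U,Y]\quad\textrm{for some finite sets } X\subseteq U \textrm{ and } Y\subseteq V.
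\end{equation}

\begin{lemma}\label{l:derived}
Let $d\geq0$.
\begin{enumerate}[(i)]
\item The Lie ring $L^{(d)}$ is generated by a block.
\item We have $L_i\subseteq L^{(d)}$ for all sufficiently large $i$.
\item There is a finite set $X\subseteq L^{(d)}$ such that the Lie ring $L^{(d+1)}$ is generated by $[X,L^{(d)}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction on $d$. For $d=0$ take the block $L_1$. Suppose that $H=L^{(d)}$ is generated by a block $V$, and write $H'=L^{(d+1)}$ and $H''=L^{(d+2)}$. Define blocks by $V^1=V$ and $V^{j+1}=[V^j,V]$, so that $H'=\sum_{j\geq2}V^j$. By (\ref{e:blocks}) there are finite sets $X\subseteq V^3$ and $Y\subseteq V$ with
$$V^4=[X,V]+[V^3,Y].$$
Enlarging $Y$, we may assume that $X\subseteq[V^2,Y]$. The Jacobi identity gives
\begin{equation}\label{e:swap}
[u,y,v]\equiv[u,v,y]\pmod{H''}\qquad\textrm{for } u\in H' \textrm{ and } y,v\in H.
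\end{equation}
Hence $[X,V]\subseteq[V^2,Y,V]\subseteq[V^3,Y]+H''$, and so the inclusion
$$V^{j+1}\subseteq[V^j,Y]+H''$$
holds for $j=3$. Bracketing with $V$ and using (\ref{e:swap}) again, we obtain it for all $j\geq3$. By Lemma \ref{l:finite} we have $[L,{}_mY]=0$ for some $m$, and then $V^j\subseteq H''$ for all $j\geq m+3$. Thus $H'=V^2+\dots+V^{m+2}+H''$. By Lemma \ref{l:nakayama} the block $V^2+\dots+V^{m+2}$ generates $H'$. This proves (i).

By (i), each $L^{(j)}$ is the sum of a block and $L^{(j+1)}$. So $L^{(j)}$ and $L^{(j+1)}$ agree in all sufficiently large degrees, and (ii) follows.

Again by (i), $L^{(d+1)}$ is generated by its components of degree at most $r$, for some $r$. These lie in $[U,U]$, where $U$ is the block formed by the components of $L^{(d)}$ of degree at most $r$. By (\ref{e:blocks}) and antisymmetry, $[U,U]=[X,U]$ for a finite set $X\subseteq U$. This proves (iii).
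\end{proof}

In view of Lemma \ref{l:derived}(ii), it remains to show that $L$ is solvable. Let
$$s_n(x_1,\dots,x_n)=\sum_{\sigma\in\mathrm{Sym}(n)}x_{\sigma(1)}\cdots x_{\sigma(n)}.$$
In the next lemma we lower the degree of the identity $s_n=0$ by sorting its monomials according to their first letter, a classical device in the theory of polynomial identities. The ring $R$ carries no topology and no action of $\Gamma$, and it is allowed to be zero.

\begin{lemma}\label{l:envelope}
Let $R$ be a unital associative ring, and let $\phi:L\rightarrow R$ be a homomorphism of Lie rings whose image generates $R$ as a unital ring. Suppose that
\begin{enumerate}[(a)]
\item for every finite set $Y\subseteq L$ there is an integer $m$ with $\phi(Y)^m=0$, and
\item for some $n\geq1$ and $d\geq0$ the polynomial $s_n$ vanishes on $\phi(L^{(d)})$.
\end{enumerate}
Then $\phi(L^{(e)})=0$ for some $e$.
\end{lemma}

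\begin{proof}
We induct on $n$, the case $n=1$ being trivial. Let $n\geq2$. For a finite set $Y\subseteq L$ consider the right ideal $R_Y=\sum_{y\in Y}\phi(y)R$, and put
$$I=\{r\in R:\ \phi(L^{(d)})\,r\subseteq R_Y \textrm{ for some finite set } Y\subseteq L\}.$$
Since $R_Y+R_{Y'}=R_{Y\cup Y'}$, the set $I$ is a right ideal. Suppose that $\phi(L^{(d)})r\subseteq R_Y$ and let $a\in L$. For every $z\in L^{(d)}$ we have $[z,a]\in L^{(d)}$, and so
$$\phi(z)\phi(a)r=\phi(a)\phi(z)r+\phi([z,a])r\in R_{Y\cup\{a\}}.$$
Thus $\phi(a)r\in I$. As $\phi(L)$ generates $R$, it follows that $I$ is a two-sided ideal.

Let $y_1,\dots,y_{n-1}\in L^{(d)}$. For every $z\in L^{(d)}$, sorting the terms of the equation $s_n(\phi(z),\phi(y_1),\dots,\phi(y_{n-1}))=0$ by their first factor gives
$$\phi(z)\,s_{n-1}(\phi(y_1),\dots,\phi(y_{n-1}))\in R_{\{y_1,\dots,y_{n-1}\}}.$$
The right ideal here does not depend on $z$, so $s_{n-1}(\phi(y_1),\dots,\phi(y_{n-1}))\in I$. The induction hypothesis therefore applies to the composite map $L\rightarrow R/I$. It gives an integer $f\geq d$ with $\phi(L^{(f)})\subseteq I$.

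By Lemma \ref{l:derived}(iii) there is a finite set $X\subseteq L^{(f)}$ such that $[X,L^{(f)}]$ generates $L^{(f+1)}$. Since $\phi(X)$ is a finite subset of $I$, there is a finite set $Y\subseteq L$ containing $X$ such that $\phi(L^{(d)})\phi(x)\subseteq R_Y$ for every $x\in X$. For $x\in X$ and $z\in L^{(f)}$ we get
$$\phi([x,z])=\phi(x)\phi(z)-\phi(z)\phi(x)\in R_Y.$$
A right ideal is closed under Lie brackets, so $\phi(L^{(f+1)})\subseteq R_Y$.

Let $J$ be the right ideal generated by $\phi(L^{(f+1)})$. Then $J\subseteq R_Y=\phi(Y)R$, and $J$ is two-sided because $L^{(f+1)}$ is an ideal of $L$. If $J^j\subseteq\phi(Y)^jR$, then
$$J^{j+1}\subseteq\phi(Y)^jRJ\subseteq\phi(Y)^jJ\subseteq\phi(Y)^{j+1}R.$$
So $J$ is nilpotent by (a). In particular the Lie ring $\phi(L^{(f+1)})$ is nilpotent, and hence $\phi(L^{(e)})=0$ for some $e$.
\end{proof}

\noindent \textit{Proof of Theorem \ref{t:locnil}.}
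Take $n$ and $k$ as in Lemma \ref{l:identity}. For $x\in L$ let $\phi(x)$ be the additive endomorphism $z\mapsto[x,z]$ of the ideal $L_{\geq k}$, and let $R$ be the unital ring generated by these endomorphisms. Condition (a) of Lemma \ref{l:envelope} holds by Lemma \ref{l:finite}, and condition (b) holds with $d=k$ by Lemma \ref{l:identity}. So $[L^{(e)},L_{\geq k}]=0$ for some $e\geq k$, and therefore $L^{(e+1)}=0$. By Lemma \ref{l:derived}(ii) we have $L_i=0$ for some $i$. Then $G_i=G_j$ for all $j\geq i$, so $G_i$ lies in every open subgroup of $G$. Hence $G_i=1$. $\square$

\section{The proof of Theorem \ref{t:torsion}}\label{s:four}

We use the following two results on a torsion profinite group $G$. By Zel'manov's theorem \cite{Ze}, $G$ is locally finite. By Wilson's theorem \cite[Theorem 1]{W2}, $G$ has a finite series of closed characteristic subgroups in which each factor is either a pro-$p$ group for some prime $p$ or a Cartesian product of isomorphic finite simple groups. The next lemma deals with one step of such a series. We refer to \cite{RZ} for Frattini subgroups and Hall subgroups of profinite groups.

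\begin{lemma}\label{l:step}
Let $G$ be a CO group and let $N$ be a closed normal invariant subgroup such that $G/N$ has an open pronilpotent subgroup. Suppose that $N$ is a pro-$p$ group or a Cartesian product of finite nonabelian simple groups. Then $G$ has an open pronilpotent subgroup.
\end{lemma}

\begin{proof}
Replacing $G$ by an open invariant subgroup containing $N$, we may assume that $G/N$ is pronilpotent.

Suppose first that $N$ is a Cartesian product of finite nonabelian simple groups. The restricted direct product of the factors is the subgroup generated by all finite normal subgroups of $N$, so it is invariant. It is dense, and it is closed by Lemma \ref{l:basic}(ii), so it equals $N$. Hence $N$ is finite. An open subgroup of $G$ which meets $N$ trivially embeds in $G/N$, and is therefore pronilpotent.

Suppose now that $N$ is a pro-$p$ group. Let $V=N/\Phi(N)$, a CO group, and let $Q/N$ be the Hall $p'$-subgroup of $G/N$. Then $Q$ is normal and invariant. As $U$ runs over the open normal invariant subgroups of $G$ containing $N$, the centralizers $C_V(U\cap Q)$ form an upward directed family of invariant subgroups of $V$.

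The union of this family is dense. Indeed, if $V_0$ is an open $G$-submodule of $V$, then some $U$ acts trivially on $V/V_0$. The group $U\cap Q$ acts on $V$ through the pro-$p'$ group $(U\cap Q)/N$, and fixed points lift under coprime action (by the finite case and compactness). So $C_V(U\cap Q)$ maps onto $V/V_0$.

By Lemma \ref{l:basic}(iii) there is thus a subgroup $U$ such that $U\cap Q$ centralizes $V$. By the Schur--Zassenhaus theorem $U\cap Q=N\rtimes K$ for a pro-$p'$ group $K$. As $K$ centralizes $N/\Phi(N)$, it centralizes $N$. Hence $U\cap Q=N\times K$, and $K$ is normal in $U$. Now $U/K$ is a pro-$p$ group and $U$ embeds in $U/K\times U/N$. So $U$ is pronilpotent.
\end{proof}

\noindent \textit{Proof of Theorem \ref{t:torsion}.}
Let $G$ be a torsion CO group. The terms of Wilson's series are invariant, so the corresponding quotients of $G$ are CO. Applying Lemma \ref{l:step} to these quotients in turn, we find that $G$ has an open pronilpotent subgroup $H$, which we may take to be normal and invariant. By Zel'manov's theorem $H$ is locally finite, and being pronilpotent it is locally nilpotent. So $H$ is nilpotent by Theorem \ref{t:locnil}.

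Each lower central factor of $H$ is an abelian torsion profinite group. By the Baire category theorem, for some $m$ its elements of order dividing $m$ form an open subgroup, and so it has finite exponent. It follows that $H$, and hence $G$, has finite exponent. $\square$

\section{The proofs of Theorem \ref{t:small} and the corollaries}\label{s:five}

The following observation is well known (compare \cite{DK,N}). It shows in particular that Zel'manov's theorem is not needed for small groups.

\begin{lemma}\label{l:locfin}
Let $G$ be a $\Gamma$-group such that $\Gamma$ has countably many orbits on $G^{n+1}$. Then every subgroup of $G$ generated by $n$ elements is finite.
\end{lemma}

\begin{proof}
Let $H$ be the closure of $\langle x_1,\dots,x_n\rangle$. An element of $\Gamma$ which fixes $x_1,\dots,x_n$ fixes $H$ pointwise. So the tuples $(x_1,\dots,x_n,h)$ with $h\in H$ lie in distinct orbits. Thus $H$ is a countable profinite group, and is therefore finite.
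\end{proof}

\noindent \textit{Proof of Theorem \ref{t:small}.}
If $\Gamma$ has countably many orbits on $G\times G$, then $G$ is CO, and it is torsion by Lemma \ref{l:locfin}. Now apply Theorem \ref{t:torsion}. $\square$

\noindent \textit{Proof of Corollary \ref{c:rings}.}
Let $J$ be the Jacobson radical of a small profinite ring $R$. It is an invariant additive subgroup, so it is closed. Its image in every finite quotient of $R$ lies in the Jacobson radical of that quotient, so $J$ is an inverse limit of finite nilpotent rings. Adjoin an identity to $R$ if necessary, and let the group $1+J$ act on the additive group of $J$ by right multiplication. Then $G=J\rtimes(1+J)$ is a pronilpotent $\Gamma$-group. As a $\Gamma$-space it is $J\times J$, so it is small. By Lemma \ref{l:locfin} it is locally finite, hence locally nilpotent. By Theorem \ref{t:locnil} it is nilpotent, say of class at most $c$.

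For $x,r_1,\dots,r_c\in J$, the commutator $[x,1+r_1,\dots,1+r_c]$ in $G$ is the element $xr_1\cdots r_c$ of the normal subgroup $J$. Hence $J^{c+1}=0$. The second assertion follows because $J$ is open in $R$ by \cite{KW1}. $\square$

\noindent \textit{Proof of Corollary \ref{c:theories}.}
Let $\mathcal{N}$ be the countable family of normal subgroups of finite index in $H$ that are definable without parameters. Taking normal cores, we see that $H^0=\bigcap\mathcal{N}$. So $H/H^0$ embeds in the profinite group
$$G=\varprojlim_{N\in\mathcal{N}}H/N.$$
Passing to an elementary extension does not change $G$. We may therefore assume that the model $M$ is $\aleph_1$-saturated, and that finite tuples of the same type lie in the same orbit of $\mathrm{Aut}(M)$. By saturation the map $H\rightarrow G$ is surjective. Let $\Gamma$ be the closure of the image of $\mathrm{Aut}(M)$ in $\prod_{N\in\mathcal{N}}\mathrm{Aut}(H/N)$. This compact group acts continuously on $G$, and tuples of $H$ of the same type have images in the same $\Gamma$-orbit. So $G$ is small, and Theorem \ref{t:small} applies. $\square$

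\begin{thebibliography}{99}

\bibitem{C} G. Cherlin. On $\aleph_0$-categorical nilrings. II. Journal of Symbolic Logic \textbf{45} (1980), 291--301.

\bibitem{E} C. d'Elb\'ee. Wilson conjecture for omega-categorical Lie algebras, the case $3$-Engel characteristic $5$. arXiv:2411.00669.

\bibitem{DK} J. Dobrowolski, K. Krupi\'nski. Locally finite profinite rings. Journal of Algebra \textbf{401} (2014), 161--178.

\bibitem{GW} W. T. Gowers, J. Wolf. Linear forms and higher-degree uniformity for functions on $\mathbb{F}_p^n$. Geometric and Functional Analysis \textbf{21} (2011), 36--69.

\bibitem{JN} A. Jaikin-Zapirain, N. Nikolov. An infinite compact Hausdorff group has uncountably many conjugacy classes. Proceedings of the American Mathematical Society \textbf{147} (2019), 4083--4089.

\bibitem{K} K. Krupi\'nski. On relationships between algebraic properties of groups and rings in some model-theoretic contexts. Journal of Symbolic Logic \textbf{76} (2011), 1403--1417.

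\bibitem{KW1} K. Krupi\'nski, F. O. Wagner. Small profinite groups and rings. Journal of Algebra \textbf{306} (2006), 494--506.

\bibitem{KW2} K. Krupi\'nski, F. O. Wagner. Small, $nm$-stable compact $G$-groups. Israel Journal of Mathematics \textbf{194} (2013), 907--933.

\bibitem{MZ} C. Marion, P. Zalesskii. On profinite groups with the Magnus Property. arXiv preprint, December 2024.

\bibitem{N} L. Newelski. Small profinite groups. Journal of Symbolic Logic \textbf{66} (2001), 859--872.

\bibitem{RZ} L. Ribes, P. Zalesskii. Profinite groups. Springer-Verlag, Berlin, 2000.

\bibitem{Wa} F. O. Wagner. Small profinite $m$-stable groups. Fundamenta Mathematicae \textbf{176} (2003), 181--191.

\bibitem{W1} J. S. Wilson. The algebraic structure of $\aleph_0$-categorical groups. Groups -- St Andrews 1981, London Mathematical Society Lecture Note Series \textbf{71}, Cambridge University Press, 1982, 345--358.

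\bibitem{W2} J. S. Wilson. On the structure of compact torsion groups. Monatshefte f\"ur Mathematik \textbf{96} (1983), 57--66.

\bibitem{WZ} J. S. Wilson, E. I. Zel'manov. Identities for Lie algebras of pro-$p$ groups. Journal of Pure and Applied Algebra \textbf{81} (1992), 103--109.

\bibitem{Ze} E. I. Zel'manov. On periodic compact groups. Israel Journal of Mathematics \textbf{77} (1992), 83--95.

\end{thebibliography}
\end{document}
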